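\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cR}{\mathcal{R}}

\title{Nonproportional geodesically equivalent metrics with the same stress-energy tensor are scalar-flat:\\ a short proof of the Kiosak--Matveev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Kiosak and Matveev: in dimensions 3 and 4, metrics of any signature sharing their unparameterized geodesics and their stress-energy tensor are affinely equivalent or flat. The main tool is the conservation law for the stress-energy tensor, applied to both metrics. The proof also shows that in every dimension $\ge 3$ two such metrics are proportional or have zero scalar curvature, which answers a question of the same authors.
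\end{abstract}

\section{Definitions and results}

Throughout, $g$ and $\bar g$ are smooth pseudo-Riemannian metrics, of any signatures, on a connected manifold $M$ of dimension $n\ge 3$. They are called \emph{geodesically equivalent} if their geodesics agree up to reparameterization, \emph{affinely equivalent} if they have the same Levi-Civita connection, and \emph{proportional} if $\bar g=\const\cdot g$.

We are interested in geodesically equivalent metrics whose stress-energy tensors agree:
\begin{equation}\label{stress}
\Ric-\tfrac{R}{2}\,g=\overline{\Ric}-\tfrac{\bar R}{2}\,\bar g .
\end{equation}
Here $\Ric$ and $R$ are the Ricci and scalar curvatures of $g$, and a bar marks the objects belonging to $\bar g$. Equation \eqref{stress} obviously holds for affinely equivalent metrics of zero scalar curvature, for flat metrics, and for proportional metrics. Kiosak and Matveev proved that in low dimensions nothing else occurs.

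\begin{Th}[{\cite[Theorem 1]{KM}}]\label{main}
Let $n=3$ or $n=4$, and let $g$ and $\bar g$ be geodesically equivalent and satisfy \eqref{stress}. Then at least one of the following holds:
\begin{enumerate}
\item the metrics are affinely equivalent and $R=\bar R=0$;
\item both metrics are flat;
\item the metrics are proportional.
\end{enumerate}
\end{Th}

The proof in \cite{KM}, the only one we know of, treats the cases $R=\const\ne0$, $dR\ne 0$ and $R=0$ by different methods. It relies on the splitting and gluing theorems for geodesically equivalent metrics, on a curvature computation for warped products, on the prolongation of the Sinjukov equation, and on a description of parallel tensors on metric cones. The proof below needs none of these. It uses the classical formulas for a projective change of connection, the Bianchi identities, and linear algebra.

Theorem \ref{main} fails for $n\ge5$, see \cite[\S3.1]{KM}. For these dimensions it is shown in \cite[Theorem 2]{KM} that the scalar curvatures of a nonproportional pair are constant. Whether they must vanish when the metrics are not affinely equivalent is left open there, and we are not aware of a later answer. We obtain one on the way to Theorem \ref{main}.

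\begin{Th}\label{main2}
Let $n\ge 3$, and let $g$ and $\bar g$ be geodesically equivalent, not proportional, and satisfy \eqref{stress}. Then $R=\bar R=0$, and the $(1,3)$ curvature tensors of the two metrics coincide.
\end{Th}

The global results \cite[Corollaries 1--3]{KM} also follow in a few lines, and their completeness assumptions on $\bar g$ turn out to be unnecessary.

\begin{Cor}\label{cor1}
Let $n\ge3$, and let $g$ and $\bar g$ be geodesically equivalent and satisfy \eqref{stress}. If $g$ is geodesically complete, or if $g$ is indefinite and its light-like geodesics are complete, then the metrics are affinely equivalent.
\end{Cor}

\begin{Cor}\label{cor2}
On a closed manifold of dimension $n\ge3$, geodesically equivalent metrics satisfying \eqref{stress} are affinely equivalent.
\end{Cor}

For Ricci-flat Lorentz metrics Theorem \ref{main} goes back to Petrov \cite{Petrov}; for Einstein metrics see \cite{einstein} and the references there. Gover and Matveev \cite{GM} placed the non-affinely equivalent pairs satisfying \eqref{stress} in the wider class of metrics whose projective Weyl tensor has a nullity. The subbundle $E$ that we use below lies in this nullity.

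\section{Proof of Theorems \ref{main} and \ref{main2}}

\subsection{Plan of the proof}

We assume from now on that $g$ and $\bar g$ are geodesically equivalent and satisfy \eqref{stress}. In \S\ref{standard} we recall how their connections differ; the difference is described by a gradient vector field $\xi$. In \S\ref{secX} we see that the metrics share a tensor $X$ of curvature type. In \S\ref{secE} we construct, near almost every point, a nondegenerate subbundle $E\subset TM$ which contains $\xi$ and is annihilated by $X$.

The new step is \S\ref{secR}. The common stress-energy tensor annihilates $E$ and is divergence-free for both metrics. Comparing the two divergences gives $R=\bar R=0$ wherever $\xi\ne0$, and Theorem \ref{main2} follows. This replaces \S\S2.3, 2.4, 2.6 and 2.7 of \cite{KM}. In \S\ref{secflat} we check that $\rk E\ge2$ if $\xi\neq0$. For $n\le 4$ the curvature then has at most one independent component, and $R=0$ forces it to vanish. This last count is taken from \cite[\S2.8]{KM}.

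\subsection{Standard formulas}\label{standard}

Define the invertible $g$-selfadjoint endomorphism $L$ of $TM$, the function $\phi$ and the vector field $\xi$ by
$$
\bar g(u,v)=g(Lu,v),\qquad \phi=\tfrac{1}{2(n+1)}\log|\det L|,\qquad \xi=\grad_g\phi .
$$
By Levi-Civita \cite{LC}, the connections of geodesically equivalent metrics are related by
\begin{equation}\label{conn}
\bar\nabla_uv=\nabla_uv+g(\xi,u)\,v+g(\xi,v)\,u .
\end{equation}
In particular, affine equivalence means $\xi\equiv0$. In view of \eqref{conn}, the equation $\bar\nabla\bar g=0$ reads
\begin{equation}\label{dL}
(\nabla_uL)v=2g(\xi,u)\,Lv+g(\xi,v)\,Lu+g(Lu,v)\,\xi .
\end{equation}
Our conventions are $\cR(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and $\Ric(v,w)=\tr\bigl(u\mapsto\cR(u,v)w\bigr)$. Substituting \eqref{conn} in the definition of $\bar\cR$ gives the classical formula
\begin{equation}\label{curv}
\bar\cR(u,v)w=\cR(u,v)w-Q(v,w)\,u+Q(u,w)\,v,\qquad Q:=\nabla d\phi-d\phi\otimes d\phi ,
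\end{equation}
whose trace is $\overline{\Ric}=\Ric-(n-1)Q$. Thus \eqref{stress} is equivalent to
\begin{equation}\label{Q}
Q=Kg-\bar K\bar g,\qquad\text{where } K:=\tfrac{R}{2(n-1)},\quad \bar K:=\tfrac{\bar R}{2(n-1)} .
\end{equation}
In terms of $\xi$, this says
\begin{equation}\label{dxi}
\nabla_u\xi=g(\xi,u)\,\xi+Ku-\bar K Lu .
\end{equation}

Let $G$ be the common value of the two sides of \eqref{stress}. Raising an index with $g$ or with $\bar g$ turns it into endomorphisms $S$ and $\bar S$, so that $G(u,v)=g(Su,v)=\bar g(\bar Su,v)$. Then $\bar S=L^{-1}S$ and
\begin{equation}\label{traces}
\tr S=-cK,\qquad \tr\bar S=-c\bar K,\qquad\text{where } c:=(n-1)(n-2)\neq0 .
\end{equation}
By the contracted second Bianchi identity, $S$ is divergence-free for $g$ and $\bar S$ is divergence-free for $\bar g$. Hence every vector field $\eta$ satisfies
\begin{equation}\label{div}
\operatorname{div}_g(S\eta)=\tr(S\,\nabla\eta),\qquad \operatorname{div}_{\bar g}(\bar S\eta)=\tr(\bar S\,\bar\nabla\eta),
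\end{equation}
where $\nabla\eta$ stands for the endomorphism $u\mapsto\nabla_u\eta$, and likewise for $\bar\nabla\eta$.

\subsection{The metrics share a tensor of curvature type}\label{secX}

Following \cite[\S2.5]{KM}, put
$$
X(u,v)w:=\cR(u,v)w-K\bigl(g(v,w)\,u-g(u,w)\,v\bigr).
$$
This tensor has the algebraic symmetries of a curvature tensor with respect to $g$, and
\begin{equation}\label{GX}
G(v,w)=\tr\bigl(u\mapsto X(u,v)w\bigr).
\end{equation}
The first assertion of the next lemma is also in \cite[\S2.5]{KM}. We deduce it from the invariance of $X$; compare the invariance of the concircular curvature tensor in \cite{CKM}.

\begin{Lemma}\label{lemX}
The endomorphisms $X(u,v)$ commute with $L$. Moreover, $\bar SL=S$.
\end{Lemma}

\begin{proof}
By \eqref{curv} and \eqref{Q}, $X$ equals the tensor built in the same way from $\bar g$. So $Z=X(u,v)$ is skew-adjoint for both metrics, and $g(LZx,y)=-g(Lx,Zy)=g(ZLx,y)$ for all $x,y$. This is the first assertion.

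Combining it with \eqref{GX} and the first Bianchi identity, we get
$$
G(v,Lw)-G(w,Lv)=\tr\bigl(u\mapsto L\bigl(X(u,v)w-X(u,w)v\bigr)\bigr)=-\tr\bigl(LX(v,w)\bigr)=0,
$$
since $LX(v,w)$ is $g$-skew-adjoint. Hence $SL$ is selfadjoint, so $SL=LS$ and $\bar SL=L^{-1}SL=S$.
\end{proof}

\subsection{$\xi$ lies in a nondegenerate subbundle annihilated by $X$}\label{secE}

Call a point \emph{regular} if, near it, the number of distinct complex eigenvalues of $L$ and the sizes of the Jordan blocks of each eigenvalue are constant. The regular points form an open dense set. Indeed, the number of distinct eigenvalues is bounded and lower semicontinuous, hence locally constant on an open dense set. There the eigenvalues $\rho$ are locally smooth functions, and the same reasoning applies to the ranks of the powers of $L-\rho\Id$.

We work near a regular point and extend all tensors complex-linearly. The complexified tangent bundle is the direct sum of the smooth subbundles $E_\rho=\ker(L-\rho\Id)^n$. Since $L$ is selfadjoint, they are mutually $g$-orthogonal, and so $g$ is nondegenerate on each of them.

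Take the sum of those $E_\rho$ on which $L$ has \emph{exactly one} Jordan block. It is invariant under complex conjugation, so it is the complexification of a real subbundle $E\subset TM$, possibly of rank zero. By construction, $LE=E$ and $g|_E$ is nondegenerate.

\begin{Lemma}\label{lemE}
Near a regular point,
\begin{itemize}
\item[\rm(a)] all $X(u,v)$ vanish on $E$, and so do $S$ and $\bar S$;
\item[\rm(b)] $\xi$ is a section of $E$.
\end{itemize}
\end{Lemma}

The linear algebra in (a) is the one used in \cite[\S2.8]{KM}. Part (b) is a form of the result of Bolsinov and Matveev \cite{BM} that the eigenvalues of $e^{2\phi}L^{-1}$ of geometric multiplicity $\ge2$ are constant. We prove both parts directly.

\begin{proof}
(a) Suppose $L$ has one Jordan block on $E_\rho$. At a given point, $E_\rho$ is then spanned by $x,Lx,L^2x,\dots$ for some vector $x$. Since $Z=X(u,v)$ commutes with $L$, it preserves $E_\rho$, and every $ZL^k$ is skew-adjoint. Therefore $g(ZL^ix,L^jx)=g(ZL^{i+j}x,x)=0$ for all $i,j$. As $E_\rho$ is nondegenerate, $Z$ vanishes on it. The claim about $S$ and $\bar S$ follows from \eqref{GX}.

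(b) Suppose $L$ has at least two Jordan blocks on $E_\rho$. We must show that the component of $\xi$ in $E_\rho$ is zero.

First we split $E_\rho$. Let $N$ be the restriction of $L-\rho\Id$ to $E_\rho$, and let $m<\rk E_\rho$ be the size of its largest block. The symmetric form $g(N^{m-1}\cdot,\cdot)$ is nonzero, so locally $E_\rho$ has a smooth section $x$ with $g(N^{m-1}x,x)\ne0$. The Gram matrix of $x,Nx,\dots,N^{m-1}x$ has nonzero entries on the antidiagonal and zeros below it. These sections therefore span a nondegenerate $L$-invariant subbundle $F_1$ of rank $m$. Its orthogonal complement $F_2$ in $E_\rho$ is nonzero, nondegenerate and $L$-invariant as well.

Let $P$ be the orthogonal projector of the complexified tangent bundle onto $F_1$ or onto $F_2$, and let $r$ be its rank. Then $P$ is selfadjoint, commutes with $L$, and $\tr(PL)=r\rho$. Differentiating $P^2=P$ shows that $\nabla_uP$ maps the image of $P$ to its kernel and the kernel to the image. Both are preserved by $L$, so $\tr((\nabla_uP)L)=0$. Using \eqref{dL}, we obtain
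$$
r\,d\rho(u)=\tr(P\,\nabla_uL)=2r\rho\,g(\xi,u)+2g(LP\xi,u),
$$
that is,
$$
\tfrac{2}{r}\,LP\xi=\grad_g\rho-2\rho\,\xi .
$$
The right-hand side is the same for both choices of $P$. It thus lies in $F_1\cap F_2=0$. Since $L$ is invertible, $P\xi=0$ for both choices, as required.
\end{proof}

\subsection{The scalar curvatures vanish: proof of Theorem \ref{main2}}\label{secR}

\begin{Lemma}\label{lemR}
At every point where $\xi\ne0$ we have $K=\bar K=0$.
\end{Lemma}

\begin{proof}
By continuity it suffices to work near a regular point where $\xi\neq 0$. Let $\eta$ be any section of $E$. By Lemma \ref{lemE}(a), $S\eta=\bar S\eta=0$, so both traces in \eqref{div} vanish. By \eqref{conn}, $\bar S\,\bar\nabla\eta=\bar S\,\nabla\eta+g(\xi,\eta)\bar S$. Together with \eqref{traces}, this gives
\begin{equation}\label{key}
\tr(S\,\nabla\eta)=0,\qquad \tr(\bar S\,\nabla\eta)=c\bar K\,g(\xi,\eta).
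\end{equation}

Now $L\eta$ and $\xi$ are sections of $E$ too. Since $\bar S$ annihilates them and $\bar SL=S$, formulas \eqref{dL} and \eqref{dxi} yield
$$
\bar S\,\nabla(L\eta)=S\,\nabla\eta+g(\xi,\eta)\,S,\qquad\qquad \bar S\,\nabla\xi=K\bar S-\bar KS .
$$
Take the traces of these two equations, using \eqref{key} and \eqref{traces}, and divide by $c$:
$$
\bar K\,g(\xi,L\eta)=-K\,g(\xi,\eta),\qquad\qquad \bar K\,g(\xi,\xi)=0 .
$$
The first relation says that the section $K\xi+\bar KL\xi$ of $E$ is orthogonal to $E$. Hence
\begin{equation}\label{plus}
K\xi+\bar KL\xi=0 .
\end{equation}

Suppose $\bar K\ne0$ at some point. By the second relation, $g(\xi,\xi)=0$ near this point. Differentiating with the help of \eqref{dxi}, we get $K\xi-\bar KL\xi=0$. With \eqref{plus} this gives $\bar KL\xi=0$, which is impossible because $\xi\ne0$ and $L$ is invertible. So $\bar K=0$, and then $K=0$ by \eqref{plus}.
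\end{proof}

Let $U\subset M$ be the open set where $\xi\ne0$. The tensor $Q$ vanishes on $U$ by Lemma \ref{lemR} and \eqref{Q}, and it vanishes in the interior of $M\setminus U$ by its definition. By continuity, $Q=0$ on $M$. By \eqref{curv} and \eqref{Q}, the following therefore hold on the whole manifold:
\begin{equation}\label{global}
\bar\cR=\cR,\qquad Kg=\bar K\bar g,\qquad \nabla d(e^{-\phi})=-e^{-\phi}Q=0 .
\end{equation}
Thus the 1-form $d(e^{-\phi})$ is parallel. Since $M$ is connected, $U=M$ or $U=\varnothing$.

If $U=M$, then $R=\bar R=0$ by Lemma \ref{lemR}. If $U=\varnothing$, then $\nabla\bar g=0$. In this case, if $K$ or $\bar K$ is nonzero at some point, then by \eqref{global} $\bar g$ is a multiple of $g$ at this point. As both tensors are parallel, the metrics are then proportional on $M$. Theorem \ref{main2} is proved. \qed

\subsection{Proof of Theorem \ref{main}}\label{secflat}

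Let $n\le4$, and assume that the metrics are not proportional. By Theorem \ref{main2}, $R=\bar R=0$, and so $X=\cR=\bar\cR$. If $U=\varnothing$, the first possibility of Theorem \ref{main} holds. Otherwise $\xi$ vanishes nowhere, and we show that $\cR=0$. It is enough to do so near a regular point.

We claim that $\rk E\ge2$. If not, $E$ is spanned by $\xi$, so $L\xi$ is a multiple of $\xi$. By \eqref{dxi}, so is every $\nabla_u\xi$, and hence so is $(\nabla_uL)\xi=\nabla_u(L\xi)-L\nabla_u\xi$. Now \eqref{dL} with $v=\xi$ shows that $g(\xi,\xi)\,Lu$ is a multiple of $\xi$ for every $u$. This forces $g(\xi,\xi)=0$, contrary to the nondegeneracy of $E$.

Consequently $TM=E\oplus E^\perp$ with $\rk E^\perp\le2$. By Lemma \ref{lemE}(a) and the symmetries of the curvature tensor, $g(\cR(u,v)w,z)=0$ as soon as one of the four arguments lies in $E$. If $\rk E^\perp\le1$, this already gives $\cR=0$. If $\rk E^\perp=2$, take a $g$-orthonormal basis $x,y$ of $E^\perp$. The curvature tensor is determined by the single component $g(\cR(x,y)y,x)$, and this component equals $\pm R/2=0$.

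Hence $\cR=\bar\cR=0$ and both metrics are flat. Theorem \ref{main} is proved. \qed

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}

By \eqref{global}, the positive function $f=e^{-\phi}$ satisfies $\nabla df=0$. We have to show that $df=0$.

Along a $g$-geodesic, $f$ is an affine function of the affine parameter. If the geodesic is complete, positivity makes this function constant. So $df$ vanishes on the velocity vectors of complete geodesics. Under either assumption of Corollary \ref{cor1} these vectors span every tangent space, which proves that corollary.

On a closed manifold the parallel form $df$ vanishes at a maximum point of $f$, and therefore everywhere. This proves Corollary \ref{cor2}. \qed

\end{document}
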